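\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bba{\mathbb{A}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\qb{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Arithmetic degrees via an auxiliary polynomial]
{Arithmetic degrees of cohomologically hyperbolic maps via an auxiliary polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
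Matsuzawa and Wang proved that heights along a generic orbit of a $p$-cohomologically hyperbolic map over $\qb$ grow at rate at least $\delta_p/\delta_{p-1}$, and that there are orbits with the dynamical Mordell--Lang property which satisfy this bound up to an arbitrarily small error. We give a simpler proof. The height inequality behind the theorem is read off from one polynomial relation among $\dim X+1$ rational functions, by linear algebra and a B\'ezout estimate. Siu's inequality, its version in higher codimension, and the log concavity of dynamical degrees are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a projective variety of dimension $N\geq1$ over $\qb$, and $f\colon X\dashrightarrow X$ is a dominant rational map. We embed $X$ in some $\PP^M$ and write $h$ for the absolute logarithmic height. If $\Gamma\subset X\times X$ is the graph of $f$ and $H_0,H_1$ are the hyperplane classes of the two factors, the \emph{degrees} and the \emph{dynamical degrees} of $f$ are
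\[
\deg_k(f)=(H_0^{N-k}H_1^k\cdot\Gamma),\qquad
\delta_k(f)=\lim_{n\to\infty}\deg_k(f^n)^{1/n}\qquad(0\leq k\leq N).
\]
The degrees are positive integers, and the limits exist and do not depend on the embedding \cite{DS05,Da20}. Let $X_f(\qb)$ be the set of points $x$ whose forward orbit $\OO_f(x)$ never meets the indeterminacy locus of $f$. The \emph{lower arithmetic degree} of such a point is
\[
\underline{\alpha}_f(x)=\liminf_{n\to\infty}\max\{1,h(f^n(x))\}^{1/n}.
\]
It does not depend on the embedding either \cite{KS16}. This paper gives a short proof of the lower bound for $\underline{\alpha}_f(x)$ found by Matsuzawa and Wang \cite{MW22}.

\subsection{Cohomologically hyperbolic maps}

\begin{definition}
Let $1\leq p\leq N$. The map $f$ is \emph{$p$-cohomologically hyperbolic} if $\delta_p(f)>\delta_k(f)$ for every $k\in\{0,\dots,N\}$ other than $p$.
\end{definition}

Kawaguchi and Silverman \cite{KS16} conjectured that heights along a Zariski dense orbit grow at the rate $\delta_1(f)$. The upper bound is a theorem of Matsuzawa \cite{Ma20}, so the problem is to find lower bounds. For cohomologically hyperbolic maps, these come from an inequality among the heights of $x$, $f^n(x)$ and $f^{2n}(x)$. This strategy is that of Wang \cite{Wa22} and of \cite{MW22}, and we keep it.

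In \cite{MW22}, the inequality follows from the bigness of a combination of three divisors on a resolution of $f^n$ and $f^{2n}$. Bigness is checked by Siu's inequality, which produces $N$ mixed intersection numbers. These are bounded by Dang's Siu inequality in higher codimension \cite{Da20}, and then compared with the main term using the log concavity of the dynamical degrees. Xie \cite[Section 3]{Xi24} extended the bigness statement to every index $p$, again by inequalities of Siu type. The later papers \cite{Ma24,MX24,MS26} rely on these results.

\subsection{Main theorems}

\begin{definition}
Let $x\in X_f(\qb)$. Its orbit is \emph{generic} if it is infinite and no proper closed subset of $X$ contains infinitely many of its points. The triple $(X,f,x)$ has the \emph{DML property} if, for each closed $Z\subset X$, the integers $n\geq0$ with $f^n(x)\in Z$ form a finite union of sets $\{ak+b\mid k\in\ZZ_{\geq0}\}$, where $a,b\in\ZZ_{\geq0}$.
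\end{definition}

\begin{mainthm}[{\cite[Theorem A]{MW22}}]\label{thm_main}
Suppose that $f$ is $p$-cohomologically hyperbolic.

\smallskip $(1)$ If $x\in X_f(\qb)$ has a generic orbit, then
\[
\underline{\alpha}_f(x)\geq\frac{\delta_p(f)}{\delta_{p-1}(f)}.
\]

$(2)$ There are points $x_1,x_2,\ldots\in X_f(\qb)$ such that every $(X,f,x_i)$ has the DML property and the numbers $\underline{\alpha}_f(x_i)$ converge to a limit which is at least $\delta_p(f)/\delta_{p-1}(f)$.
\end{mainthm}

\begin{remark}
In \cite{MW22}, $X$ is smooth and the definition of hyperbolicity omits the index $k=0$. Since $\delta_k\geq\delta_0=1$, the only extra maps admitted by that definition are automorphisms of curves. For them Theorem \ref{thm_main} is trivial: the bound equals $1$, every orbit on a curve has the DML property, and a constant sequence satisfies (2).
\end{remark}

We deduce Theorem \ref{thm_main} from the following form of the three-term inequality. It involves no limits and no hypothesis on the degrees.

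\begin{mainthm}\label{thm_height}
Put $c=2^NMN(2N+1)$. For every dominant rational map $g\colon X\dashrightarrow X$ and every $1\leq p\leq N$, there is a dense open subset of $X$ on which
\[
h(g(x))\leq c\,\frac{\deg_p(g)}{\deg_p(g^2)}
\Big(\deg_{p+1}(g)\,h(x)+\deg_{p-1}(g)\,h(g^2(x))\Big)+O(1).
\]
\end{mainthm}

The idea is to take one coordinate of $g(x)$, together with $N-p$ coordinates of $x$ and $p$ coordinates of $g^2(x)$. These $N+1$ functions on $X$ satisfy one irreducible polynomial relation. When $g$ is a high iterate of a $p$-cohomologically hyperbolic map, the relation has much larger degree in the first function than in the others. A count of linear equations then shows that the first function has small height compared with the others.

Only $\deg_{p-1}$, $\deg_p$ and $\deg_{p+1}$ occur in this argument, which is why log concavity is not needed. Nor do we use resolutions, volumes or big divisors. Apart from the definitions above, the proof of Theorem \ref{thm_main}(1) requires only Bertini's theorem, basic intersection numbers, and the elementary properties of heights listed in Section \ref{sec_heights}.

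The tools have precedents. Habegger compared heights by constructing a special multiple of a defining equation in \cite{Ha17a}, for plane curves; see also \cite{Ha17b}. Lemma \ref{lem_aux} adapts that device. Lemma \ref{lem_mixed} is an inequality of reverse Khovanskii--Teissier type (cf.\ \cite{Da20,JL23}). In the case we need, it follows from the classical reduction to the diagonal, with components discarded as in \cite[Lemma 3.3]{JSXZ21}. Our contribution is the choice of the $N+1$ functions, and the observation that these two elementary arguments then suffice.

Part (2) needs, in addition, an infinite orbit with the DML property inside a prescribed open set. In \cite{MW22} this is taken from Xie's work on the adelic topology \cite{Xi22}. We claim no novelty for this step. Proposition \ref{prop_points} writes out the argument of \cite{Am11,BGT10,Xi22} at a single prime. It rests on general theorems of Hrushovski and Poonen, which are stated there and used nowhere else.

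\subsection*{Organization of the paper}
Section \ref{sec_prel} treats degrees and heights. Section \ref{sec_aux} contains the auxiliary polynomial and the construction of orbits. Both theorems are proved in Section \ref{sec_proofs}.

\subsection*{Convention}
\begin{itemize}
\item Varieties are irreducible and reduced. Points are $\qb$-points unless stated otherwise. \emph{General} means lying in a suitable dense Zariski open set.
\item We fix an affine chart $\bba^M\subset\PP^M$ that meets $X$. A \emph{linear function} is a polynomial of degree at most one on $\bba^M$.
\item We set $\deg_{N+1}=\delta_{N+1}=0$.
\item A term $O(1)$ may depend on the maps and functions under discussion, but not on the point.
\end{itemize}

\section{Preliminaries}\label{sec_prel}

\subsection{Degrees}

For $\phi_1,\dots,\phi_N\in\qb(X)$, let $[\phi_1,\dots,\phi_N]$ be the degree of $\qb(X)$ over $\qb(\phi_1,\dots,\phi_N)$ if the $\phi_i$ are algebraically independent, and $0$ otherwise. On any dense open set where the $\phi_i$ are regular, this is the number of points in a general fibre of the map $(\phi_1,\dots,\phi_N)$ to $\bba^N$.

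Let $g\colon X\dashrightarrow X$ be dominant. Let $X^\circ$ be the dense open set of smooth points $x$ such that $g$ is defined at $x$ and at $g(x)$, and $x,g(x),g^2(x)\in\bba^M$. Let $Y\subset X^4$ be the closure of
\[
\{(x,g(x),g(x),g^2(x))\mid x\in X^\circ\}.
\]
We regard $X^\circ$ as an open subset of $Y$, and denote the hyperplane classes of the four factors by $H_0,H_1,H_1',H_2$. Since $Y$ projects birationally onto the graph of $g^2$,
\begin{equation}\label{eq_outer}
(H_0^{N-p}H_2^p\cdot Y)=\deg_p(g^2).
\end{equation}

\begin{lemma}\label{lem_bertini}
Let $j_1,\dots,j_N\in\{0,1,2\}$. For general linear functions $u_1,\dots,u_N$,
\[
[u_1\circ g^{j_1},\dots,u_N\circ g^{j_N}]=(H_{j_1}\cdots H_{j_N}\cdot Y).
\]
\end{lemma}

\begin{proof}
By Bertini's theorem, for $(u_i)$ in a dense open set $\Omega$, the pull-backs to $Y$ of the corresponding $N$ hyperplanes meet transversally and only in $X^\circ$. The right-hand side then counts the solutions of $u_i(g^{j_i}(x))=0$, $1\leq i\leq N$, in $X^\circ$. If $(u_i)\in\Omega$, then $(u_i-c_i)\in\Omega$ for general $(c_i)\in\bba^N$. So the same number counts the points of a general fibre.
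\end{proof}

\begin{lemma}\label{lem_mixed}
For $0\leq k\leq N-1$,
\[
(H_0^{N-k-1}H_1H_2^k\cdot Y)\leq\binom Nk\deg_{k+1}(g)\deg_k(g).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $g$. Consider the locus in $\Gamma\times\Gamma\subset X^4$ where the two middle points $y,y'$ agree. It is cut out by the sections $y_ay'_b-y_by'_a$ of $H_1+H_1'$. Over $X^\circ$ in the first factor it coincides with $Y$, so $Y$ is one of its irreducible components.

Hence, if $W$ is a subvariety with $Y\subsetneq W\subset\Gamma\times\Gamma$, one of these sections is non-zero on $W$, and its divisor on $W$ has a component containing $Y$. Starting from $\Gamma\times\Gamma$ and passing to such a component $N$ times, we reach $Y$. Hyperplane classes have non-negative intersection numbers on the discarded components, so
\[
(H_0^{N-k-1}H_1H_2^k\cdot Y)\leq
\big(H_0^{N-k-1}H_1H_2^k\,(H_1+H_1')^N\cdot(\Gamma\times\Gamma)\big).
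\]
On the right, only the term of degree $N$ on each copy of $\Gamma$ survives. It equals
\[
\binom Nk\,(H_0^{N-k-1}H_1^{k+1}\cdot\Gamma)\,\big((H_1')^{N-k}H_2^k\cdot\Gamma\big).\qedhere
\]
\end{proof}

\subsection{Heights}\label{sec_heights}

We also write $h$ for the height of an algebraic number, so that $h\geq0$ and $h(t^m)=mh(t)$ for $m\geq0$. We use four standard facts \cite[Part B]{HS00}. The first three follow from the triangle inequality at each place.

\begin{itemize}
\item[(H1)] If $A,B\in\qb[T_0,\dots,T_N]$ have degree at most $e_i$ in $T_i$ for each $i$, then $h(A(t)/B(t))\leq\sum_i e_ih(t_i)+O(1)$ wherever $B(t)\neq0$.
\item[(H2)] A linear function $u$ satisfies $h(u(y))\leq h(y)+O(1)$ on $\bba^M$. If linear functions $w_1,\dots,w_M$ form a coordinate system, then $h(y)\leq\sum_jh(w_j(y))+O(1)$ on $\bba^M$.
\item[(H3)] On an open set where $f$ is given by forms of degree $d$ without common zero, $h(f(y))\leq d\,h(y)+O(1)$.
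\item[(H4)] If $x\in X_f(\qb)$ has an infinite orbit, then $h(f^n(x))\to\infty$. This follows from Northcott's theorem, as the points $f^n(x)$ are distinct and defined over one number field.
\end{itemize}

\section{Two auxiliary results}\label{sec_aux}

The first result takes the place of the bigness criterion.

\begin{lemma}\label{lem_aux}
Let $\phi_0,\dots,\phi_N\in\qb(X)$, and let $D_i=[\phi_0,\dots,\widehat{\phi_i},\dots,\phi_N]$, where $\phi_i$ is omitted. Then, on a dense open subset of $X$,
\[
D_0\,h(\phi_0(x))\leq(2N+1)\sum_{i=1}^ND_i\,h(\phi_i(x))+O(1).
\]
\end{lemma}

\begin{proof}
We may assume $D_0>0$. The ideal of relations among $\phi=(\phi_0,\dots,\phi_N)$ is then generated by one irreducible polynomial $P\in\qb[T_0,\dots,T_N]$. Put $d_i=\deg_{T_i}P$ and $e=[\qb(X):\qb(\phi)]$. We have
\[
D_i=e\,d_i\qquad(0\leq i\leq N).
\]
Indeed, if $d_i=0$, the functions other than $\phi_i$ are algebraically dependent. If $d_i>0$, they are independent, and by Gauss's lemma $\phi_i$ has degree $d_i$ over the field they generate.

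We look for a polynomial $Q\neq0$ with
\[
\deg_{T_0}Q<2d_0,\qquad \deg_{T_i}Q\leq2Nd_i\quad(1\leq i\leq N),
\]
such that no monomial of $PQ$ has $T_0$-exponent in $[d_0,2d_0)$. This is a homogeneous linear system with
\[
2d_0\prod_{i=1}^N(2Nd_i+1)\ \text{ unknowns}\quad\text{and}\quad
d_0\prod_{i=1}^N\big((2N+1)d_i+1\big)\ \text{ equations}.
\]
Since $(1+\frac1{2N})^N<2$, there are more unknowns than equations, so $Q$ exists. As $\deg_{T_0}PQ<3d_0$, we can write
\[
PQ=T_0^{2d_0}B-A,
\]
where $A$ and $B$ have degree less than $d_0$ in $T_0$, and at most $(2N+1)d_i$ in $T_i$ for $i\geq1$.

Now $B\neq0$ because $\deg_{T_0}PQ\geq d_0$, and then $P\nmid B$ because $\deg_{T_0}B<d_0$. Thus $B(\phi)\neq0$ and $\phi_0^{2d_0}=A(\phi)/B(\phi)$. On the dense open set where all $\phi_i$ are regular and $B(\phi)$ does not vanish, (H1) gives
\[
2d_0\,h(\phi_0(x))\leq d_0\,h(\phi_0(x))+(2N+1)\sum_{i=1}^Nd_i\,h(\phi_i(x))+O(1).
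\]
Subtract $d_0\,h(\phi_0(x))$ and multiply by $e$.
\end{proof}

The second result is needed only for Theorem \ref{thm_main}(2). Its proof uses the following two theorems. Here $R\langle T\rangle$ denotes the ring of power series over $R$ whose coefficients tend to $0$.

\begin{itemize}
\item[(F)] (Hrushovski; see \cite[Theorem 0.1]{Va18}.) Let $S$ be a geometrically irreducible variety over $\FF_q$, with Frobenius morphism $\Fr$. Let $S'\subset S$ be a dense open subset and $\psi\colon S'\to S$ a dominant morphism. Then $\psi(a)=\Fr^m(a)$ for some $a\in S'(\overline{\FF}_q)$ and some $m\geq1$.
\item[(P)] (Poonen \cite[Theorem 1]{Po14}.) Let $\ell$ be an odd prime, $R$ the ring of integers of a finite extension of $\QQ_\ell$, and $T=(T_1,\dots,T_N)$. If $\Phi\in R\langle T\rangle^N$ satisfies $\Phi(T)\equiv T\pmod\ell$, then there is $\Psi\in R\langle T,n\rangle^N$ with $\Psi(T,n)=\Phi^n(T)$ for all $n\in\ZZ_{\geq0}$.
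\end{itemize}

\begin{proposition}[cf.\ \cite{Am11,BGT10,Xi22}]\label{prop_points}
Suppose that $f$ has infinite order, and let $U\subset X$ be a dense open subset. Then some $x\in X_f(\qb)$ has an infinite orbit contained in $U$ and is such that $(X,f,x)$ has the DML property.
\end{proposition}

\begin{proof}
Shrink $U$ so that it is affine, $f$ is defined and \'etale on it, and there is an \'etale map $z\colon U\to\bba^N$. Put $V=U\cap f^{-1}(U)$, and let $K$ be a number field over which these data are defined. Over the local ring of almost any prime of $K$, they extend to an affine scheme $\mathcal U$, an open subscheme $\mathcal V$, and \'etale maps $f\colon\mathcal V\to\mathcal U$ and $z\colon\mathcal U\to\bba^N$, where $\mathcal U$ and $\mathcal V$ have non-empty, geometrically irreducible special fibres. Choose such a prime, unramified and of odd residue characteristic $\ell$.

By (F), there is a point $a$ of the special fibre of $\mathcal V$ with $f(a)=\Fr^m(a)$. Frobenius preserves this fibre and commutes with $f$, so $f^j(a)=\Fr^{jm}(a)\in\mathcal V$ for all $j\geq0$. In particular $f^r(a)=a$ for some $r\geq1$. After an extension of $K$ unramified at our prime and a translation of $z$, we may assume that $a$ is rational over the residue field and $z(a)=0$. Let $R$ be the ring of integers of the completion of $K$, and fix a compatible embedding $\qb\subset\overline{\QQ}_\ell$.

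The completed local ring of $\mathcal U$ at $a$ is $R[[z]]$. By Hensel's lemma, $T=z/\ell$ identifies the set $\Delta\subset\mathcal U(R)$ of points reducing to $a$ with $R^N$. The orbits of these points stay in $\mathcal V(R)$. The map $f^r$ is given by some $G\in R[[z]]^N$ with $G(0)\equiv0\pmod\ell$ and with invertible linear part. In the coordinates $T$ it becomes $\ell^{-1}G(\ell T)\in R\langle T\rangle^N$, which reduces modulo $\ell$ to an invertible affine map over a finite field. Hence (P) applies to $f^s|_\Delta$ for some positive multiple $s$ of $r$.

The points $x\in\Delta$ with $T(x)\in\ZZ^N$ are algebraic because $z$ is quasi-finite. They are Zariski dense in $X$ because their images are dense in $\bba^N$. Choose one with $f^s(x)\neq x$.

Let $j\geq0$ and let $\varphi$ be a regular function on $U$. On $\Delta$, the function $\varphi\circ f^j$ is a $\qb$-linear combination of elements of $R[[z]]\subset R\langle T\rangle$. By (P), $n\mapsto\varphi(f^{sn+j}(x))$ is therefore given by a power series converging on $\ZZ_\ell$. Such a series is zero or has finitely many zeros (Strassmann's theorem). So for every closed $Z\subset X$, the set
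\[
\{n\geq0\mid f^{sn+j}(x)\in Z\}
\]
is finite or all of $\ZZ_{\geq0}$. Taking $0\leq j<s$ gives the DML property. Taking $j=0$ and $Z$ a point shows that the non-constant sequence $f^{sn}(x)$ takes each value only finitely often. Thus the orbit is infinite.
\end{proof}

\section{Proofs of the main theorems}\label{sec_proofs}

\subsection{The height inequality}

\begin{proof}[Proof of Theorem \ref{thm_height}]
Choose general linear functions $u_1,\dots,u_N,w_1,\dots,w_M$. In particular, the $w_j$ form a coordinate system on $\bba^M$. For each $j$, apply Lemma \ref{lem_aux} to
\[
\phi_0=w_j\circ g,\qquad
\phi_i=\begin{cases}u_i&\text{if }1\leq i\leq N-p,\\ u_i\circ g^2&\text{if }N-p<i\leq N.\end{cases}
\]
Lemma \ref{lem_bertini} expresses the $D_i$ as intersection numbers. By \eqref{eq_outer} and Lemma \ref{lem_mixed},
\begin{align*}
D_0&=(H_0^{N-p}H_2^p\cdot Y)=\deg_p(g^2),\\
D_i&=(H_0^{N-p-1}H_1H_2^p\cdot Y)\leq2^N\deg_p(g)\deg_{p+1}(g)&&(1\leq i\leq N-p),\\
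D_i&=(H_0^{N-p}H_1H_2^{p-1}\cdot Y)\leq2^N\deg_p(g)\deg_{p-1}(g)&&(N-p<i\leq N).
\end{align*}
With the first part of (H2), we obtain on a dense open set
\[
h(w_j(g(x)))\leq\frac cM\,\frac{\deg_p(g)}{\deg_p(g^2)}
\Big(\deg_{p+1}(g)\,h(x)+\deg_{p-1}(g)\,h(g^2(x))\Big)+O(1).
\]
Sum over $j=1,\dots,M$ and use the second part of (H2).
\end{proof}

\subsection{Lower bounds for arithmetic degrees}

From now on $f$ is $p$-cohomologically hyperbolic, and $\delta_k=\delta_k(f)$. Both parts of Theorem \ref{thm_main} come from the next statement.

\begin{proposition}\label{prop_growth}
Let $1<t<\delta_p/\delta_{p-1}$. There is a dense open set $U_t\subset X$ with the following property. If $x\in X_f(\qb)$ has an infinite orbit and $f^m(x)\in U_t$ for all large $m$, then $\underline{\alpha}_f(x)\geq t$.
\end{proposition}

\begin{proof}
For $g=f^n$, the coefficients of $h(x)$ and $h(g^2(x))$ in Theorem \ref{thm_height} are
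\[
a_n=c\,\frac{\deg_p(f^n)\deg_{p+1}(f^n)}{\deg_p(f^{2n})},\qquad
b_n=c\,\frac{\deg_p(f^n)\deg_{p-1}(f^n)}{\deg_p(f^{2n})}.
\]
We have $a_n^{1/n}\to\delta_{p+1}/\delta_p<1$ and $b_n^{1/n}\to\delta_{p-1}/\delta_p<1/t$. Fix $n$ with $3a_n\leq1$ and $3b_n\leq t^{-n}$. Then there are a dense open set $U_t$ and a constant $C\geq1$ such that
\[
3h(f^n(y))\leq h(y)+t^{-n}h(f^{2n}(y))+C\qquad(y\in U_t).
\]

Let $x$ be as in the statement. Fix $0\leq r<n$ and put $h_k=h(f^{kn+r}(x))$. By (H4), $h_k\to\infty$. So there is $k_0$ such that, for all $k\geq k_0$, we have $f^{kn+r}(x)\in U_t$ and $h_{k+1}\geq C$, and hence
\[
h_{k+2}\geq t^n(2h_{k+1}-h_k).
\]
For such $k$, the inequality $h_{k+1}\geq h_k$ implies $h_{k+2}\geq t^nh_{k+1}\geq h_{k+1}$. Since $h_k\to\infty$, we do have $h_{k+1}\geq h_k$ for some $k\geq k_0$. By induction, $h_{k+1}\geq t^nh_k$ for all large $k$. This holds for every $r$, so $\underline{\alpha}_f(x)\geq t$.
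\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(1) If the orbit of $x$ is generic, the points $f^m(x)$ are distinct and only finitely many of them lie outside $U_t$. Hence $\underline{\alpha}_f(x)\geq t$ whenever $1<t<\delta_p/\delta_{p-1}$.

(2) The map $f$ has infinite order, since $\delta_p>1$. Fix a dense open set $U$ on which $f$ is given by forms of some degree $d$ without common zero. Take $t_i\in(1,\delta_p/\delta_{p-1})$ tending to $\delta_p/\delta_{p-1}$. Proposition \ref{prop_points} gives $x_i\in X_f(\qb)$ with an infinite orbit in $U\cap U_{t_i}$, such that $(X,f,x_i)$ has the DML property. By Proposition \ref{prop_growth} and (H3),
\[
t_i\leq\underline{\alpha}_f(x_i)\leq d.
\]
After passing to a subsequence, the numbers $\underline{\alpha}_f(x_i)$ converge, and their limit is at least $\delta_p/\delta_{p-1}$.
\end{proof}

\end{document}
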